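# Long memory resolves the involution dilemma on square lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

In the involution dilemma, extra effort shifts a fixed resource between individuals and lowers the welfare of the group. Simulations have suggested that payoff memory curbs involution when resources are scarce and amplifies it when they are abundant. We analyze the same model rigorously and prove three results. (i) For any resource, social temperature and positive imitation noise, a sufficiently long memory eliminates involution on the infinite square lattice, so amplification cannot persist. (ii) The same holds in every two-strategy local game in which universal cooperation pays more than universal defection. (iii) At large noise there is a sharp critical resource. It grows logarithmically with the memory length, and at high social temperature every additional round of memory raises it. The first two results need no weak-selection assumption.

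## 1. Introduction

Involution is competition in which greater effort wins a larger share of a resource without enlarging it. The involution game on a square lattice [1] has been extended to heterogeneous resources [2] and to migration [3]. These studies rely on simulations and approximate theories.

Payoff memory, in which agents compare past as well as present payoffs, is a common ingredient of spatial games. Simulations show that it can promote cooperation in the prisoner's dilemma [4,5,6], and that its effect in the trust game depends on which role remembers [7]. The closest analytical result is that of Bergin and Bernhardt [8]: when actions are ranked by their average past performance, long memory makes the cooperative outcome stochastically stable. In the lattice model, by contrast, comparisons are local and the noise is fixed. An agent also keeps its record when it changes strategy. The theory of games on graphs through coalescing random walks [9,10,11] assumes weak selection and no payoff memory.

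Huang and Wang [12] introduced memory into the involution game and simulated memory lengths up to 100. At low social temperature they found three regimes. Memory reduced involution for scarce resources, first raised and then reduced it for moderate resources, and raised it for abundant resources. At high social temperature memory always reduced it.

We determine what happens as memory keeps growing. At every noise level and resource level, involution eventually disappears, so the third regime must also turn downward. The proof applies to all two-strategy local dilemmas. We then find how much memory is needed at large noise. To our knowledge, these are the first takeover theorems for lattice games with payoff memory.

Section 2 describes the model, Section 3 states and proves the results, and Section 4 summarizes them and their limits.

## 2. Model

Agents occupy $\mathbb Z^2$ or the periodic $L\times L$ lattice. We write $x\sim y$ for nearest neighbors. The group $\mathcal N(x)$ consists of $x$ and its four neighbors. At time $t\ge1$, each agent follows one of two strategies:

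- Cooperation, $s_t(x)=0$, costs $c$ per group.
- Defection, $s_t(x)=1$, costs $d>c$ per group.

Each group divides a resource $M$ at social temperature $\kappa_1$. Let $\lambda=e^{(d-c)/\kappa_1}$, and let $\eta_y$ count the defectors in $\mathcal N(y)$. The payoff of [12] is

$$
\pi_t(x)=\sum_{y\in\mathcal N(x)}\left[\frac{M\lambda^{s_t(x)}}{5+(\lambda-1)\eta_y}-c-(d-c)s_t(x)\right].
\tag{1}
$$

For memory length $T\ge0$, put $m=T+1$. Let $P_t(x)$ be the average of the last $\min(t,m)$ payoffs of $x$, including $\pi_t(x)$.

Updating is synchronous. Independently of the others, each agent $x$ selects a uniformly random $y\sim x$ and adopts its strategy with the Fermi probability

$$
\left\{1+e^{\beta(P_t(x)-P_t(y))}\right\}^{-1},\qquad \beta=1/\kappa_2 .
\tag{2}
$$

Initially, agents defect independently with probability $p\in(0,1)$. The fraction of defectors is $u_t=\mathbb P(s_t(0)=1)$. A strategy *takes over* if, almost surely, every agent uses it from some time on. The long-run involution level $f_D$ is then 0 or 1.

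More generally, a *local game* has payoffs

$$
\pi_t(x)=\pi_C-b\,s_t(x)+g_t(x),\qquad |g_t(x)|\le\Gamma .
\tag{3}
$$

Here $g_t(x)$ is a translation-invariant function of the strategies within graph distance $r$ of $x$, and it vanishes when they all agree. Every translation-invariant two-strategy game of finite range has this form. The constant $b$ is the payoff under universal cooperation minus the payoff under universal defection.

For the involution game,

$$
g_t(x)=M\sum_{y\in\mathcal N(x)}\Big(s_t(x)-\frac{\eta_y}5\Big)\varphi(\eta_y),
\qquad
\varphi(\eta)=\frac{\lambda-1}{5+(\lambda-1)\eta},
\tag{4}
$$

so $b=5(d-c)$, $r=2$, and we may take $\Gamma=4M\varphi(1)$. Table 1 lists the main symbols.

**Table 1.** Parameters and variables.

| Symbol | Interpretation |
|---|---|
| $T$, $m=T+1$ | Memory length, number of payoffs averaged |
| $M$, $\kappa_1$ | Resource, social temperature |
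| $\kappa_2=1/\beta$ | Imitation noise |
| $b$ | Collective gain from cooperation |
| $\Gamma_r=r(r+1)\Gamma$ | Size of the payoff effects of local disagreement |
| $u_t$ | Fraction of defectors |
| $\Delta_t=\sum_{y\sim0}\mathbb P(s_t(y)\ne s_t(0))$ | Expected number of disagreeing neighbors |

## 3. Results and Discussion

### 3.1. The effect of memory

**Theorem 1.** *For every $\Lambda\ge e$ there is a finite constant $A(\Lambda)$ with the following property. Consider any local game with $b>0$ and any $\kappa_2>0$, and set $\Lambda=\exp\max\{1,(b+2\Gamma)/\kappa_2\}$. If*

$$
\log(T+1)\ge A(\Lambda)\left(1+\Gamma_r/b\right),
\tag{5}
$$

*then for every $p\in(0,1)$:*

*(a) on $\mathbb Z^2$, cooperation takes over;*

*(b) on the periodic lattice, the probability that defection fixes tends to zero as $L\to\infty$.*

Thus $f_D=0$ in the involution game for all large $T$, whatever the values of $M$, $d$, $\kappa_1$ and $\kappa_2$. This includes the noise $\kappa_2=0.1$ used in [12]. The theorem also covers the prisoner's dilemma with any temptation, the snowdrift game, the stag hunt, and the public goods game with any synergy factor above one.

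The second theorem locates the transition at large noise. Write $\bar\varphi(\eta)=[\varphi(\eta)+\varphi(5-\eta)]/2$.

**Theorem 2.** *Consider the involution game on $\mathbb Z^2$. For every $T\ge0$ there is a critical resource $M^*(T)\in(0,\infty)$, given by Eq. (20) and independent of $p$. If $M<M^*(T)$, cooperation takes over for all sufficiently large $\kappa_2$. If $M>M^*(T)$, defection takes over for all sufficiently large $\kappa_2$. Moreover:*

*(a) As $T\to\infty$,*

$$
M^*(T)=\frac{25(d-c)}{2\pi S\varphi_*}\log T+O(1),
\tag{6}
$$

*where $S\approx15.53$ is a lattice constant, and $\varphi_*$ depends only on $\lambda$ and satisfies $\bar\varphi(2)\le\varphi_*\le\bar\varphi(1)$.*

*(b) There are absolute constants $T_1$ and $\lambda_0>1$ such that $M^*(T)$ is strictly increasing for $T\ge T_1$, and strictly increasing for all $T\ge0$ when $\lambda<\lambda_0$.*

The condition $\lambda<\lambda_0$ means high social temperature. Part (b) therefore proves, at large noise, a threshold version of the high-temperature finding of [12]. For $d-c=14$ and $\kappa_1=10$, the coefficient in Eq. (6) lies between 12.8 and 14.7.

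The two theorems agree in order of magnitude. When $\kappa_2\ge b+2\Gamma$, we have $\Lambda=e$, and Theorem 1 asks for a memory exponential in $M/(d-c)$. By Theorem 2, no smaller order suffices for all such $\kappa_2$.

### 3.2. Long memory at any noise

The idea is to weight each agent by the exponential of its record. Imitation conserves the total weight of each strategy, so this total changes only when records change. The term $-b\,s_t$ in Eq. (3) always changes it in favor of cooperation. The term $g_t$ may oppose this, but it acts only where neighbors disagree. In two dimensions, disagreement between neighbors turns out to be logarithmically rarer than disagreement with one's own distant past.

The arguments apply to both $\mathbb Z^2$ and the periodic lattice unless stated otherwise. Omitted site arguments refer to the origin.

By translation invariance, each edge joins different strategies with probability at most $\Delta_t/2$. A ball of radius $\rho$ has a spanning tree with at most $2\rho(\rho+1)$ edges. Hence

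$$
\mathbb P(s_t\text{ is not uniform on the ball})\le\rho(\rho+1)\Delta_t,
\qquad \mathbb E|g_t|\le\Gamma_r\Delta_t .
\tag{7}
$$

**Lemma 1.** *If $\sum_t\Delta_t<\infty$ on $\mathbb Z^2$, then one of the two strategies takes over.*

*Proof.* By the Borel–Cantelli lemma, each edge joins different strategies only finitely often. An agent that agrees with all its neighbors cannot switch, so all agents converge to a common strategy. The event that this strategy is cooperation is a translation-invariant function of independent, identically distributed random inputs at the sites. Its probability is therefore 0 or 1. ∎

Put $\ell=\log\Lambda$. Let $\pi_{\min}$ be the smallest possible payoff, and define

$$
W_t(x)=e^{\beta(P_t(x)-\pi_{\min})}\in[1,\Lambda].
$$

For $t>m$,

$$
P_t-P_{t-1}=\frac{\pi_t-\pi_{t-m}}m,
\qquad |\log W_t-\log W_{t-1}|\le\frac\ell m .
\tag{8}
$$

Rule (2) says that $x$ copies a *parent* drawn from the kernel

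$$
K_t(x,y)=\frac{W_t(y)}{4(W_t(x)+W_t(y))}\quad(y\sim x),
\qquad
K_t(x,x)=\sum_{y\sim x}\frac{W_t(x)}{4(W_t(x)+W_t(y))}.
$$

We have $K_t(x,y)\ge1/(8\Lambda)$ for $y\sim x$, and $K_t(x,x)\ge1/(2\Lambda)$. The product $W_t(x)K_t(x,y)$ is symmetric in $x$ and $y$. Thus the weights are instantaneous versions of the reproductive values used in [11].

Let $\mathcal F_t$ be generated by the initial state and the parent choices that produce $s_2,\dots,s_t$. Define

$$
Y_t=\mathbb E[W_t(1-s_t)],\qquad Z_t=\mathbb E[W_ts_t].
$$

**Lemma 2.** *For $t>m$, we have $Y_t\ge e^{-\ell/m}Y_{t-1}$ and*

$$
Y_t-Y_{t-1}\ge\frac\beta m\Big[b\,\mathbb P(s_t=0,s_{t-m}=1)-\Lambda\Gamma_r(\Delta_t+\Delta_{t-m})\Big],
\tag{9}
$$

$$
Z_{t-1}-Z_t\ge\frac\beta m\Big[b\,\mathbb P(s_t=1,s_{t-m}=0)-\Lambda\Gamma_r(\Delta_t+\Delta_{t-m})\Big].
\tag{10}
$$

*Proof.* The flow $I(x,y)=W_t(x)K_t(x,y)(s_t(y)-s_t(x))$ is antisymmetric. Translation invariance gives $\mathbb EI(0,y)=-\mathbb EI(0,-y)$. Summing over $y\sim0$ yields $\mathbb E[W_ts_{t+1}]=\mathbb E[W_ts_t]$. Consequently,

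$$
Y_t-Y_{t-1}=\mathbb E[(1-s_t)(W_t-W_{t-1})],
\qquad
Z_t-Z_{t-1}=\mathbb E[s_t(W_t-W_{t-1})].
$$

The first claim now follows from Eq. (8). By the mean value theorem, there is a random $\widetilde W\in[1,\Lambda]$ with

$$
W_t-W_{t-1}=\frac\beta m\widetilde W\big[-b(s_t-s_{t-m})+g_t-g_{t-m}\big].
$$

The product $-(1-s_t)(s_t-s_{t-m})$ is the indicator of $\{s_t=0,s_{t-m}=1\}$. Likewise, $s_t(s_t-s_{t-m})$ is the indicator of $\{s_t=1,s_{t-m}=0\}$. Bounding the $g$ terms by Eq. (7) gives Eqs. (9) and (10). ∎

We next use the on-diagonal case of Delmotte's Gaussian lower bound [13]. Suppose that the edges and loops of $\mathbb Z^2$ carry symmetric weights in $[1/(8\Lambda),\Lambda]$. Then the walk with transition probabilities proportional to these weights satisfies

$$
K^{2i}(x,x)\ge\frac{\gamma_0}{i+1}\qquad(i\ge0),
\tag{11}
$$

where $\gamma_0\in(0,1]$ depends only on $\Lambda$. The required volume-doubling and Poincaré conditions hold by comparison with the unweighted lattice. The weights $W_t(x)K_t(x,y)$ lie in the stated interval. The bound also holds on the periodic lattice, since projecting from the periodic extension to $\mathbb Z^2$ can only increase return probabilities.

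Assume $m\ge\ell$, and set $k=\lfloor\sqrt{m/\ell}\rfloor$, so that $1\le k\le m$. For $t>m$, define

$$
V_t=\mathbb E\operatorname{Var}(s_t\mid\mathcal F_{t-k}),
\qquad J_t=\mathbb P(s_t\ne s_{t-m}).
$$

A conditional expectation minimizes mean square error. Comparing it with the $\mathcal F_{t-k}$-measurable predictors $s_{t-m}$, $0$ and $1$ gives

$$
V_t\le\min\{J_t,\ u_t,\ 1-u_t\}.
\tag{12}
$$

**Lemma 3.** *Let $\gamma=e^{-12}\gamma_0/(16\Lambda^3)$. For $t\ge m$,*

$$
V_{t+k}\ge\gamma\sum_{j=0}^{k-1}\frac{\Delta_{t+j}}{k-j}.
\tag{13}
$$

*Proof.* Condition on $\mathcal F_t$. Let $\hat s_j$ be the process that starts from $\hat s_0=s_t$ and uses the frozen kernel $K=K_t$ at every step.

We first compare the two processes. For $j\le k$, Eq. (8) shows that each entry of $K_{t+j}$ is within a factor $e^{2k\ell/m}$ of the corresponding entry of $K$. The strategies of two agents at time $t+j$ are determined by $s_t$ and their two ancestral lines. These lines involve at most $2k$ parent choices. Conditioning one step at a time, the probability of each possible pair of lines is within a factor $e^{4k^2\ell/m}\le e^4$ of its frozen value.

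The same is therefore true of the joint law of the two strategies. In particular,

$$
\operatorname{Var}(s_{t+k}(0)\mid\mathcal F_t)\ge e^{-8}\operatorname{Var}(\hat s_k(0)\mid\mathcal F_t).
$$

The sequence $(K^{k-j}\hat s_j)(0)$ is a martingale in $j$, and sites update conditionally independently. Hence

$$
\operatorname{Var}(\hat s_k(0)\mid\mathcal F_t)
=\sum_{j=0}^{k-1}\sum_yK^{k-1-j}(0,y)^2\;
\mathbb E\big[\operatorname{Var}(\hat s_{j+1}(y)\mid\hat s_j,\mathcal F_t)\,\big|\,\mathcal F_t\big].
$$

The inner variance is the probability of keeping the strategy times the probability of switching. It is at least $(16\Lambda^2)^{-1}$ times the number of neighbors that disagree with $y$. Put

$$
h_j(y)=\sum_{z\sim y}\mathbb P(s_{t+j}(z)\ne s_{t+j}(y)\mid\mathcal F_t).
$$

Using the comparison once more, we obtain

$$
V_{t+k}\ge\frac{e^{-12}}{16\Lambda^2}\sum_{j=0}^{k-1}\mathbb E\sum_yK^{k-1-j}(0,y)^2h_j(y).
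$$

Write $i=k-1-j$. By translation invariance, the expectation equals $\mathbb E[h_j(0)\sum_xK^i(x,0)^2]$. Reversibility and Eq. (11) give

$$
\sum_xK^i(x,0)^2=\sum_x\frac{W_t(0)}{W_t(x)}K^i(0,x)K^i(x,0)\ge\frac{\gamma_0}{\Lambda(k-j)}.
$$

Since $\mathbb Eh_j(0)=\Delta_{t+j}$, Eq. (13) follows. ∎

**Proof of Theorem 1.** Take $A(\Lambda)=16\ell\Lambda^2/\gamma$ and $\delta=1/(4\ell\Lambda)$. Condition (5) implies $m\ge\ell$ and

$$
H:=\sum_{j=1}^k\frac1j\ge\frac12\log\frac m\ell\ge\frac{2\Lambda\Gamma_r}{\delta b\gamma}.
\tag{14}
$$

For $n'\ge n\ge2m$, summing Eq. (13) over $n-k+1\le t\le n'$ gives

$$
\gamma H\sum_{t=n}^{n'}\Delta_t\le\sum_{t=n+1}^{n'+k}V_t .
\tag{15}
$$

*Step 1: consensus is reached.* Add Eqs. (9) and (10) and sum over $m<t\le n'$. The left side stays bounded, because $0\le Y_t,Z_t\le\Lambda$. By Eqs. (12), (14) and (15),

$$
b\sum_{m<t\le n'}J_t\le4\Lambda\Gamma_r\sum_{t\le n'}\Delta_t+O(1)
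\le2\delta b\sum_{m<t\le n'}J_t+O(1),
$$

where the $O(1)$ terms are bounded independently of $n'$. Since $2\delta<1$, we have $\sum_tJ_t<\infty$. Equation (15) then gives $\sum_t\Delta_t<\infty$. As in Lemma 1, every agent eventually settles, so $Y_t$ and $Z_t$ have limits $Y_\infty$ and $Z_\infty$.

*Step 2: the consensus is cooperation.* Fix $n\ge3m$ and put

$$
w=\max_{n-m<t\le n}(1-u_t),
\qquad X=\sum_{t>n}\mathbb P(s_t=0,s_{t-m}=1).
$$

We have $J_t=2\mathbb P(s_t=0,s_{t-m}=1)+(1-u_{t-m})-(1-u_t)$. Telescoping gives $\sum_{t>n}J_t\le2X+mw$.

Now apply Eqs. (14) and (15), using $V_t\le1-u_t$ for $t\le n$ and $V_t\le J_t$ for $t>n$. This yields

$$
2\Lambda\Gamma_r\sum_{t>n-m}\Delta_t\le\delta b\,(2X+2mw).
$$

Summing Eq. (9) over $t>n$ and using $\beta b\le\ell$, we find

$$
Y_\infty-Y_n\ge\frac{\beta b}m\big[(1-2\delta)X-2\delta mw\big]\ge-\frac w{2\Lambda}.
$$

The first claim of Lemma 2 gives $1-u_t\le Y_t\le\Lambda Y_n$ for $n-m<t\le n$. Thus $w\le\Lambda Y_n$, and

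$$
Y_\infty\ge Y_n/2.
$$

Finally, $Y_n>0$, because with positive probability all agents within distance $n$ of the origin start as cooperators. If defection took over, $Y_\infty$ would be zero. Lemma 1 now proves (a).

*Step 3: periodic lattices.* Repeat the summation of Step 2 with Eq. (10), exchanging the roles of $u_t$ and $1-u_t$. For $n\ge3m$ this gives

$$
\mathbb P(\text{defection fixes})\le Z_\infty\le Z_n+\frac1{2\Lambda}\max_{n-m<t\le n}u_t\le(\Lambda+1)\max_{n-m<t\le n}u_t .
$$

For fixed $n$ and large $L$, these values of $u_t$ equal their values on $\mathbb Z^2$, since information travels at bounded speed. Letting $L\to\infty$ and then $n\to\infty$, and using (a), proves (b). ∎

### 3.3. The critical resource at large noise

We now fix $T$, $p$ and the game, and work on $\mathbb Z^2$. At $\beta=0$, parents are drawn from the kernel $Q$ with $Q(x,x)=1/2$ and $Q(x,y)=1/8$ for $y\sim x$. Its Fourier symbol is

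$$
q(\theta)=\tfrac12+\tfrac14(\cos\theta_1+\cos\theta_2)\in[0,1].
$$

Below, $\int$ denotes the average over $\theta\in[-\pi,\pi]^2$.

We use the following classical facts about planar walks [14].

- The potential kernel $a(z)=\int(1-\cos\theta\cdot z)/(1-q^2)$ satisfies $Q^2a-a=\mathbf 1_{\{0\}}$ and $a(z)=O(\log(2+|z|))$.
- Two independent $Q$-walks from fixed distinct sites avoid meeting for $n$ steps with probability of order $1/\log n$.
- The return probability is $\int q^j=2/(\pi j)+O(j^{-2})$.

Call a function of finitely many strategies *admissible* if it vanishes on both uniform configurations. For such a function $F$, set

$$
\Sigma_n=\sum_{t\le n}\Delta_t,
\qquad
\nu_{\beta,n}(F)=\frac{\sum_{y\sim0}a(y)}{\Sigma_n}\sum_{t\le n}\mathbb EF(s_t).
$$

The next lemma rests on the fact that three planar ancestral lines rarely all stay apart, an idea used in [10].

**Lemma 4.** *As $(\beta,n)\to(0,\infty)$, we have $\Sigma_n\to\infty$ and $\nu_{\beta,n}(F)\to\langle F\rangle$ for every admissible $F$. The limit is a positive linear functional that does not depend on the game, $T$ or $p$. It is invariant under translations and under exchanging the strategies, and*

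$$
\langle s(x)(1-s(y))\rangle=a(x-y)/2 .
\tag{16}
$$

*Proof.* At $\beta=0$, $\Delta_t$ has order $1/\log t$, so its sum diverges. Each $\Delta_t$ is continuous in $\beta$, and hence $\Sigma_n\to\infty$.

By Eq. (7), $\nu_{\beta,n}(F)$ is bounded for each $F$. A diagonal argument gives subsequential limits $\nu$, which are positive, linear and translation invariant. It suffices to identify them.

Let $U$ be the one-step transition operator at $\beta=0$. The difference $\mathbb E[F(s_{t+1})\mid\mathcal F_t]-UF(s_t)$ is $O(\beta)$, and it vanishes when $s_t$ is uniform on a sufficiently large fixed ball. Summing over $t$ and using Eq. (7) gives $\nu(UF)=\nu(F)$.

Consider $h(z)=\nu(\mathbf 1_{\{s(0)\ne s(z)\}})$. This function is even, vanishes at 0, and grows at most linearly by the triangle inequality. Invariance under $U$ gives $Q^2h=h$ away from 0. Therefore $h-(Q^2h)(0)\,a$ is $Q^2$-harmonic everywhere.

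Its Fourier transform is supported where $q^2=1$, that is, at $\theta=0$. It is thus a polynomial. Being even, of at most linear growth, and zero at the origin, it vanishes identically. Our normalization then forces $h=a$. Since also $\nu(s(x)-s(y))=0$, Eq. (16) holds for $\nu$.

For general $F$, write $\nu(F)=\nu(U^jF)$ and trace the sites on which $F$ depends back $j$ neutral steps. There are three cases.

- If they have one ancestor, the contribution is zero.
- If they have two ancestors $x,y$, with descendant sets $E_1,E_2$, the contribution is $[F(\mathbf 1_{E_1})+F(\mathbf 1_{E_2})]\,a(x-y)/2$.
- If they have at least three ancestors, the contribution is $O(\log j)$. Indeed, all ancestors lie within distance $O(j)$, and $F$ vanishes unless two of them disagree.

In the third case, some three independent walks have avoided one another. Let $G_{12},G_{13},G_{23}$ be the three pairwise avoidance events. The Loomis–Whitney inequality for product measures [15] gives

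$$
\mathbb P(G_{12}\cap G_{13}\cap G_{23})
\le\big[\mathbb P(G_{12})\mathbb P(G_{13})\mathbb P(G_{23})\big]^{1/2}
=O\big((\log j)^{-3/2}\big).
$$

The third case therefore contributes $o(1)$ in total. So $\nu(F)$ is the limit of the expected two-ancestor contribution. That expression does not depend on $\nu$, and it is symmetric under exchanging the strategies. ∎

**Proof of Theorem 2.**

*Step 1: the direction of selection.* For $y\sim0$,

$$
K_t(0,y)=\tfrac18+\tfrac\beta{16}\big(P_t(y)-P_t(0)\big)+O(\beta^3).
$$

Put $\zeta_t=((1-Q)s_t)(0)$, which has mean zero. Translation invariance gives

$$
u_{t+1}-u_t=\beta\,\mathbb E[(P_t-\pi_C)\zeta_t]+O(\beta^3\Delta_t).
$$

For $t\ge m$ and $0\le j<m$, the conditional expectation $\mathbb E[\zeta_t\mid\mathcal F_{t-j}]$ equals $((1-Q)Q^js_{t-j})(0)$ up to an error $O(\beta)$. This error vanishes if $s_{t-j}$ is uniform within distance $m$ of the origin.

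Expand $P_t$, sum over $t$, and use $\sum_{j<m}(1-Q)Q^j=1-Q^m$. We obtain

$$
u_{n+1}-u_1=\frac\beta m\sum_{t\le n}\mathbb EF_m(s_t)+O(\beta)+O(\beta^2\Sigma_n),
\tag{17}
$$

where $F_m=(-b\,s(0)+g(0))\,((1-Q^m)s)(0)$ is admissible. The term $O(\beta)$ collects the first and last $m$ rounds.

Suppose $\langle F_m\rangle<0$. By Lemma 4 there is $\varepsilon>0$ such that

$$
u_{n+1}-u_1\le-\varepsilon\beta\Sigma_n
$$

for all sufficiently small $\beta>0$ and all large $n$. For each such $\beta$, it follows that $\Sigma_\infty<\infty$ and $\lim u_n\le p<1$. By Lemma 1, cooperation takes over. If $\langle F_m\rangle>0$, the same argument shows that defection takes over.

*Step 2: the threshold.* Put $\mu_j=\int q^j/(1+q)$. By Eq. (16),

$$
\big\langle s(0)\,((1-Q^m)s)(0)\big\rangle=\frac{\alpha_m}2,
\qquad
\alpha_m=\int\frac{1-q^m}{1-q^2}=\sum_{j<m}\mu_j .
\tag{18}
$$

For functions $f,f'$ on the lattice, write

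$$
[f,f']=\sum_{\{x,y\}\subset\mathcal N(0)}(f(x)-f(y))(f'(x)-f'(y)).
$$

Translating each group in Eq. (4) to the origin gives

$$
\big\langle g(0)\,((1-Q^m)s)(0)\big\rangle=MB_m,
\qquad
B_m=\tfrac15\big\langle\varphi(\eta_0)\,[s,(1-Q^m)s]\big\rangle .
\tag{19}
$$

Let $B_\infty=\frac15\langle\varphi(\eta_0)[s,s]\rangle>0$. For $x,y\in\mathcal N(0)$, both $Q(x,\cdot)$ and $Q(y,\cdot)$ give mass at least $1/8$ to the origin. Hence $|Q^ms(x)-Q^ms(y)|\le7/8$. Applying this to each disagreeing pair shows that $B_m\ge B_\infty/8>0$.

Since $\langle F_m\rangle=MB_m-b\alpha_m/2$, the threshold is

$$
M^*(T)=\frac{5(d-c)\,\alpha_{T+1}}{2B_{T+1}} .
\tag{20}
$$

*Step 3: logarithmic growth.* A direct calculation gives

$$
\sum_{\{x,y\}\subset\mathcal N(0)}|e^{i\theta\cdot x}-e^{i\theta\cdot y}|^2=25-(8q-3)^2=16(1-q)(1+4q).
$$

Together with Eq. (16), this yields, for any real polynomials $\psi,\chi$,

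$$
\big\langle[\psi(Q)s,\chi(Q)s]\big\rangle=8\int\frac{1+4q}{1+q}\,\psi(q)\chi(q).
\tag{21}
$$

In particular, $S:=\langle[s,s]\rangle=32-24\mu_0$. Expanding $\mu_0$ in the return probabilities of the simple random walk gives

$$
\mu_0=\frac23\sum_{j\ge0}9^{-j}\,16^{-j}\binom{2j}j^2\approx0.6864,
\qquad
\mu_0\le\frac23\Big(1+\frac14\sum_{j\ge1}9^{-j}\Big)=\frac{11}{16}.
\tag{22}
$$

Only $1\le\eta_0\le4$ contributes to $B_\infty$. Exchanging the strategies lets us replace $\varphi$ by $\bar\varphi$, which on this range takes only the values $\bar\varphi(2)\le\bar\varphi(1)$. Thus $B_\infty=S\varphi_*/5$ with $\bar\varphi(2)\le\varphi_*\le\bar\varphi(1)$.

Since $1-q$ has order $|\theta|^2$, we have $\int q^{2m}=O(m^{-1})$ and $\int(1-q)^2q^{2m}=O(m^{-3})$. Also $\varphi_*\ge\varphi(4)\ge\varphi(1)/4$. The Cauchy–Schwarz inequality and Eq. (21) therefore give

$$
B_m/B_\infty=1+O(m^{-1/2}),
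\qquad
B_{m+1}/B_m=1+O(m^{-3/2}),
\tag{23}
$$

with absolute constants.

Finally, $\mu_j-\frac12\int q^j=\frac12\int q^j(1-q)/(1+q)$ is nonnegative and summable in $j$. Hence $\alpha_m=\pi^{-1}\log m+O(1)$. Substituting in Eq. (20) proves (a).

*Step 4: monotonicity.* The ratio $\alpha_{m+1}/\alpha_m-1=\mu_m/\alpha_m$ has order $1/(m\log m)$. This exceeds the $O(m^{-3/2})$ term in Eq. (23) beyond an absolute constant, which proves the first claim of (b).

For the finitely many remaining $m$, let $\lambda\downarrow1$. Then $\varphi(\eta)/\varphi(1)\to1$, and Eq. (21) gives

$$
\frac{B_m}{\varphi(1)\alpha_m}\longrightarrow\frac85\cdot\frac{\sum_{j<m}\mu_je_j}{\sum_{j<m}\mu_j},
\qquad e_j=\mathbb E_j[1+3q-4q^2].
$$

Here $\mathbb E_j$ is the average over $\theta$ with density proportional to $q^j/(1+q)$. It suffices to show that $e_j$ is strictly decreasing.

For independent copies $q,q'$ under $\mathbb E_j$,

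$$
e_{j+1}-e_j=\frac{\mathbb E_j\big[(q-q')^2(3-4(q+q'))\big]}{2\,\mathbb E_jq}.
$$

Under the uniform law of $\theta$, $q$ and $1-q$ have the same distribution. The reflection $(q,q')\mapsto(1-q',1-q)$ preserves $(q-q')^2$ and reverses the sign of $q+q'-1$. For $j\ge1$ the density is increasing in $q$, so the side $q+q'>1$ has the larger weight. Hence $\mathbb E_j[(q-q')^2(q+q'-1)]\ge0$, which gives $e_{j+1}<e_j$.

For $j=0$, use $\mu_i+\mu_{i+1}=\int q^i=1,\frac12,\frac5{16}$ for $i=0,1,2$. These identities give

$$
e_0=\frac{5-6\mu_0}{\mu_0},
\qquad e_1=\frac{6\mu_0-15/4}{1-\mu_0}.
$$

The inequality $e_1<e_0$ is equivalent to $\mu_0<20/29$, which follows from Eq. (22). This completes the proof of (b). ∎

## 4. Conclusion

We have determined the long-memory behavior of the involution game on the square lattice.

1. At every positive noise level, a sufficiently long memory eliminates involution, however abundant the resource. On the infinite lattice, any amplification by memory is confined to a bounded range of memory lengths.
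2. The same conclusion holds for every two-strategy local dilemma, and for any positive initial fraction of cooperators.
3. At large noise, a critical resource separates full cooperation from full involution. It grows like $\log T$, and at high social temperature it increases with every additional round of memory.

The memory length can be read as the period for which a record remains valid. Extending this period eventually removes wasteful competition, but the returns diminish: at large noise, each doubling of a long memory raises the critical resource by roughly a fixed amount.

The constant $A(\Lambda)$ is not optimized and grows rapidly as the noise falls. At $\kappa_2=0.1$, our sufficient memory length lies far beyond the range simulated in [12]. Our results therefore do not contradict those simulations, and they do not prove the rise in involution seen there at short memory. The sharp threshold is proved only for noise that is large relative to the other fixed parameters, including $T$.

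Future work could determine the turning point of $f_D(T)$ at low noise. It could also treat more than two effort levels, or higher-dimensional lattices, where the divergent sum in Eq. (14) is no longer available.
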